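\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,booktabs,pifont}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\core}{\mathcal{MC}}
\newcommand{\ef}{\mathcal{EF}}
\newcommand{\MCcat}{\mathbf{MC}}
\newcommand{\eflax}{\mathbf{EF}_{\mathsf{lax}}}
\newcommand{\efreg}{\mathbf{EF}_{\mathsf{reg}}}
\newcommand{\tripcart}{\mathbf{Trip}_{\mathsf{cart}}}
\newcommand{\tripreg}{\mathbf{Trip}_{\mathsf{reg}}}
\newcommand{\UFam}{\mathsf{UFam}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ent}{\preccurlyeq}
\newcommand{\un}[1]{\;\;[\,#1\,]}
\newcommand{\xle}[1]{\xrightarrow{#1}}
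\newcommand{\ret}{\mathbf{return}\,}
\newcommand{\Let}[2]{\mathbf{let}\;#1\Leftarrow#2\;\mathbf{in}\;}
\newcommand{\pr}[2]{\langle#1,#2\rangle}
\newcommand{\ax}[1]{\textup{(#1)}}
\newcommand{\pen}{{\scriptsize\ding{46}}}
\newcommand{\pf}[1]{\hyperref[pf:#1]{\pen}}
\newcommand{\pfhere}[1]{\phantomsection\label{pf:#1}}

\title{Transport Across Effects by Uniform Entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transport correspondence of Castro, Cohen, Grunfeld and Miquey identifies
simulations of monadic cores with regular simulations of their evidenced frames,
and these with regular transformations of their triposes. We give a shorter
proof. After one lemma about a single core, the application translator of a
simulation and the evidence that its direct image preserves modus ponens are
seen to be the same code satisfying the same formula. Soundness and completeness
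then form one equivalence, whose proof builds no program and performs no monadic
calculation. This establishes the first step of the correspondence over every
base topos, and the second step is proved as stated over $\Set$. Over a general
base the second step is false: we give a counterexample in the Sierpi\'nski
topos. We prove it, over every base, for exactly those transformations for which
it holds, namely the ones that remain monotone in all slices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a compiler comes with a target program which applies the
translation of a function to the translation of an argument. In realizability
terms that program is a proof: from the translations of $\phi\supset\psi$ and of
$\phi$ it infers the translation of $\psi$. Conversely, a program that performs
this inference for all $\phi$ and $\psi$ implements application, as one sees by
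letting $\phi$ describe a single argument. Neither remark depends on what
happens while the programs run. They may branch, read a store or diverge.

We turn these remarks into a proof of the central result of Castro, Cohen,
Grunfeld and Miquey~\cite{CCGM}. A \emph{monadic core}~\cite{MCA} is an untyped
model of effectful computation. It generates an \emph{evidenced
frame}~\cite{EF}, a logic whose entailments have witnesses, and the frame
generates a tripos~\cite{HJP}. The \emph{transport correspondence}
\cite[\S\S5.3--5.4]{CCGM} asserts that, over any base topos $\E$, the assignments
\[
 \ef(-):\MCcat\to\efreg,\qquad
 \UFam:\eflax\to\tripcart,\qquad
 \UFam:\efreg\to\tripreg
\]
are strict $2$-functors and are $2$-fully-faithful.

The proof in~\cite{CCGM} has a soundness half, which assembles target codes and
follows them through the laws of the modality, and a completeness half with a
calculation of its own. We use the monad once, to describe the connectives of a
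single core. From then on we compare conditions on an \emph{arbitrary} relation
or map, and each comparison is an equivalence:
\begin{center}
\begin{tabular}{lll}
\toprule
Relation on codes & Map on propositions & Transformation\\
\midrule
application translator & distributes over $\supset$ & preserves $\wedge$\\
evident totality & preserves $\top$, is monotone & preserves $\top$, is stable\\
(automatic) & preserves $\coprod$ & preserves $\exists$\\
\bottomrule
\end{tabular}
\end{center}

The word ``stable'' marks a correction. We do not prove the claim about $\UFam$
in its stated generality, because it is false. A simulation of frames must
translate every piece of evidence, including evidence available only at some
stage of $\E$, while a tripos records only entailments valid in all of $\E$. We
call a transformation \emph{stable} if it preserves entailment in every slice of
$\E$. A cartesian transformation comes from a lax simulation if and only if it is
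stable, so we obtain the conclusion of~\cite{CCGM} in every instance in which it
is true. Over $\Set$ all transformations are stable.

\paragraph{Contributions}
This paper:
\begin{itemize}
\item proves soundness and completeness together, and with them the
correspondence between cores and frames over any topos
(Theorem~\ref{thm:first});
\item proves the correspondence between frames and triposes, as stated over
$\Set$ and with its exact range over any topos (Theorem~\ref{thm:second});
\item shows that stability cannot be omitted (Theorem~\ref{thm:nogo}), and that
weakening one axiom of each kind of simulation makes both steps
$2$-fully-faithful over any topos, with no condition on transformations
(Proposition~\ref{prop:weak}).
\end{itemize}

\paragraph{Outline}
Section~\ref{sec:example} tries the method on an example.
Sections~\ref{sec:prelim} and~\ref{sec:cores} recall the setting.
Section~\ref{sec:frames} develops the correspondence and
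Section~\ref{sec:limits} its limits. Section~\ref{sec:related} credits earlier
work and Section~\ref{sec:conc} concludes. The proofs are given in full in the
appendix, reached through the sign \pen, and assume no result of~\cite{CCGM}.

\section{A Worked Change of Effect: Demonic and Angelic Choice}\label{sec:example}

We borrow a pair of cores in $\Set$ from~\cite[\S4.3]{CCGM}. They have the same
codes, and an application yields a set of outcomes. The angelic core accepts a
computation if some outcome meets the postcondition. The demonic core accepts it
if there is an outcome and all outcomes meet the postcondition. Write
$\phi\supset_\exists\psi$ and $\phi\supset_\forall\psi$ for the sets of codes
that, in these two senses, take every element of $\phi$ to $\psi$.

\paragraph{From demonic to angelic}
The identity relation on codes is total and acts as the identity on
propositions. By the first row of the table, it is a simulation exactly when one
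code converts $\phi\supset_\forall\psi$ into $\phi\supset_\exists\psi$ for all
$\phi,\psi$. The first set is contained in the second, so the identity code does
this. The table then provides a regular simulation of frames and a regular
transformation of triposes, with nothing more to check.

\paragraph{From angelic to demonic}
The same test can refute. Let $\mathsf{flip}$ have two distinct outcomes $0,1$ on
every argument. It belongs to both $\top\supset_\exists\{0\}$ and
$\top\supset_\exists\{1\}$. A uniform converter, run on $\mathsf{flip}$, would
have an outcome in both $\top\supset_\forall\{0\}$ and
$\top\supset_\forall\{1\}$. These sets are disjoint, so the identity relation is
not a simulation in this direction.

\section{Preliminaries: The Internal Language}\label{sec:prelim}

Fix an elementary topos $\E$. We reason in its internal language~\cite{MM},
intuitionistically and without choice, and treat elements of $\Omega^X$ as
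subsets of $X$. To assert a sentence is to say that it is valid in $\E$. The
direct image of $\phi$ along a relation $\gamma$ is
\[
 \gamma^*\phi:=\{d\mid\gamma(c,d)\text{ for some }c\in\phi\}.
\]
The map $\gamma^*$ preserves inclusions and unions. Also
$(\delta\gamma)^*=\delta^*\gamma^*$ for the relational composite, and the
identity relation gives the identity map. The unit and the sequencing of a strong
monad are written $\ret x$ and $\Let{x}{m}f(x)$.

Our categories are enriched in preorders, and $\simeq$ means inequality in both
directions. A \emph{strict $2$-functor} is a functor that is monotone on
hom-preorders. It is \emph{$2$-fully-faithful} if each of these monotone maps
reflects the order and is surjective up to $\simeq$.

\section{Monadic Cores and Simulations}\label{sec:cores}

The definitions in this section are those of~\cite{MCA,CCGM}, in lighter notation.

\subsection{Monadic Cores}

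Let $M$ be a strong monad on $\E$. A \emph{modality} relates computations $m:MX$
to postconditions $\phi:\Omega^X$. We write the relation as $m\Vdash\phi$. It is
required that $m\Vdash\phi$ be monotone in $\phi$, and that
\begin{align}
 &\text{if }x\in\phi,\text{ then }\ret x\Vdash\phi;\tag{Ret}\\
 &\text{if }m\Vdash\phi\text{ and }f(x)\Vdash\psi\text{ for all }x\in\phi,
  \text{ then }(\Let{x}{m}f(x))\Vdash\psi.\tag{Seq}
\end{align}
Here \ax{Seq} is the bind law combined with monotonicity. The definition
in~\cite{CCGM} also lists a strength law, which we do not use.

Given an application $\cdot:\A\times\A\to M\A$, a \emph{term} is built from
$\ret x$ and $x\cdot y$ by sequencing. The object $\A$ is a \emph{monadic
combinatory algebra} if each term $t(x_1,\dots,x_n)$, $n\geq1$, comes with
morphisms $t^k:\A^k\to\A$ for $0\le k<n$ such that
\[
 t^k(\vec a)\cdot b=\ret t^{k+1}(\vec a,b)\quad(k<n-1),\qquad
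 t^{n-1}(\vec a)\cdot b=t(\vec a,b).
\]

\begin{definition}[Monadic core]
A \emph{monadic core} $\core=(M,\Vdash,\A,S)$ consists of a strong monad, a
modality, a monadic combinatory algebra, and a \emph{separator}: a subalgebra
$S\rightarrowtail\A$ closed under all the $t^k$, such that
$a\cdot b\Vdash\emptyset$ never holds for $a,b\in S$.
\end{definition}

We write $\Lambda\vec x.\,t$ for $t^k$ evaluated at the $k$ variables of $t$
other than $\vec x$, these being listed first. It lies in $S$ when they do. Put
\[
 \id:=\Lambda x.\,\ret x,\quad
 \pr ab:=\Lambda z.\,\Let{y}{z\cdot a}y\cdot b,\quad
 p_i:=\Lambda z.\,z\cdot(\Lambda x_1x_2.\,\ret x_i),
\]
so that $p_i\cdot\pr{a_1}{a_2}=\ret a_i$. Terms may mention constants from $S$,
which are treated as further variables. They may also mention pairs, since
$\ret\pr ab=\Let{u}{q\cdot a}u\cdot b$ for the constant
$q:=\Lambda abz.\,\Let{y}{z\cdot a}y\cdot b$.

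\subsection{Simulations}

\begin{definition}[Simulation]
A \emph{simulation} $\core_1\to\core_2$ is a relation
$\gamma\rightarrowtail\A_1\times\A_2$ with two properties.
\begin{itemize}
\item[\ax{Tot}] For each $c\in S_1$ there is $t\in S_2$ with
$t\cdot\id\Vdash\gamma^*\{c\}$.
\item[\ax{App}] There is $r\in S_2$ such that, for all $\psi,c,c',d,d'$,
\[
 \gamma(c,d),\ \ \gamma(c',d'),\ \ c\cdot c'\Vdash\psi
 \qquad\text{imply}\qquad r\cdot\pr d{d'}\Vdash\gamma^*\psi.
\]
\end{itemize}
These are \emph{evident totality} and the existence of an \emph{application
translator}. We put $\gamma\le\delta$ if some $e\in S_2$ satisfies
$e\cdot d\Vdash\delta^*\{c\}$ whenever $\gamma(c,d)$.
\end{definition}

Cores and simulations, composed as relations, form the category $\MCcat$. That
composition is well defined and monotone will follow from
Theorem~\ref{thm:first} and need not be checked separately.

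\section{Evidenced Frames and Logical Simulations}\label{sec:frames}

We first record how entailments with a common witness behave. Every later
argument is a short chain of such entailments.

\subsection{Evidenced Frames}

\begin{definition}[Evidenced frame \cite{EF,CCGM}]
An \emph{evidenced frame} has objects $\Phi$ of propositions and $E$ of evidence,
a relation $\phi\xle e\psi$, and morphisms $\top:1\to\Phi$,
$\wedge:\Phi\times\Phi\to\Phi$ and ${\supset}:\Phi\times\Omega^\Phi\to\Phi$.
Internally there must exist elements $e_{\mathtt{id}},e_\top,e_{\mathtt{fst}},
e_{\mathtt{snd}},e_{\mathtt{eval}}$ of $E$ and operations
$\mathsf{tr},\mathsf{pr},\lambda$ on $E$ such that:
\begin{itemize}
\item $\phi\xle{e_{\mathtt{id}}}\phi$, \ $\phi\xle{e_\top}\top$, \
$\phi\wedge\psi\xle{e_{\mathtt{fst}}}\phi$ and
$\phi\wedge\psi\xle{e_{\mathtt{snd}}}\psi$;
\item if $\phi\xle e\psi$ and $\psi\xle{e'}\chi$, then
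$\phi\xle{\mathsf{tr}(e,e')}\chi$;
\item if $\chi\xle e\phi$ and $\chi\xle{e'}\psi$, then
$\chi\xle{\mathsf{pr}(e,e')}\phi\wedge\psi$;
\item if $\chi\wedge\phi\xle e\psi$ for all $\psi\in V$, then
$\chi\xle{\lambda e}\phi\supset V$;
\item $(\phi\supset V)\wedge\phi\xle{e_{\mathtt{eval}}}\psi$ for all $\psi\in V$.
\end{itemize}
One defines $\phi\supset\psi:=\phi\supset\{\psi\}$, \ $\prod V:=\top\supset V$ and
\[
 \textstyle\coprod V:=\prod_{\theta:\Phi}(N_\theta\supset\theta),
 \qquad\text{where }N_\theta:=\prod_{\phi\in V}(\phi\supset\theta).
\]
\end{definition}

For \emph{uniform entailment} we use the internal formula
\[
 \phi\ent\psi\un{x}\qquad:=\qquad\exists e:E.\ \forall x.\ \phi\xle e\psi .
\]
The bracket lists the variables, possibly subject to a condition, for which one
piece of evidence must serve. An empty bracket is omitted. Any other free
variable is a \emph{parameter}, on which the evidence may depend. Substituting
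for bracketed variables preserves an entailment. We write $\approx$ for
entailment in both directions.

\begin{lemma}[{Rules \pf{rules}}]\label{lem:rules}
The following hold with arbitrary parameters, where $\chi$ and $V$ may depend
on $x$.
\begin{enumerate}
\item For a fixed bracket, $\ent$ is a preorder with top $\top$ and meets
$\wedge$. One can \emph{transpose}: $\chi\wedge\phi\ent\psi$ iff
$\chi\ent\phi\supset\psi$.
\item $\chi\ent\prod V\un x$ \ iff \ $\chi\ent\phi\un{x,\ \phi\in V}$.
\item $\coprod V\ent\chi\un x$ \ iff \ $\phi\ent\chi\un{x,\ \phi\in V}$.
\end{enumerate}
\end{lemma}

\subsection{Simulations of Evidenced Frames}

\begin{definition}[Lax and regular simulations \cite{CCGM}]
A morphism $F:\Phi_1\to\Phi_2$ is a \emph{lax simulation} if it satisfies the
first three conditions below, and a \emph{regular} one if it satisfies all four.
\begin{align}
 &\forall e:E_1.\quad F\phi\ent F\psi
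   \un{\phi,\psi\text{ with }\phi\xle e\psi}\tag{Mon}\\
 &\top\ent F\top\tag{Top}\\
 &F(\phi\supset\psi)\ent F\phi\supset F\psi\un{\phi,\psi}\tag{Imp}\\
 &\textstyle F\coprod V\ent\coprod_{\phi\in V}F\phi\un V\tag{Reg}
\end{align}
We put $F\le G$ if $F\phi\ent G\phi\un\phi$.
\end{definition}

Condition \ax{Mon} allows us to apply $F$ to both sides of any uniform
entailment. Applying it to $\phi\ent\coprod V\un{V,\ \phi\in V}$ gives the
converse of \ax{Reg}. Applying a second simulation to the axioms of a first shows
that simulations compose, and composition is monotone for the same reason. This
yields the categories $\eflax$ and $\efreg$. Since $\supset$ respects $\approx$,
a map equivalent to a lax simulation is a lax simulation.

\subsection{From Monadic Cores to Evidenced Frames}

The frame $\ef(\core)$ has $\Phi:=\Omega^\A$, $E:=S$, $\top:=\A$, and
\begin{align*}
 \phi\supset V&:=\{c\mid c\cdot a\Vdash\psi\text{ for all }a\in\phi,\ \psi\in V\},
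 &\phi\xle e\psi&\ :\Longleftrightarrow\ e\in(\phi\supset\psi),\\
 \phi\wedge\psi&:=\{c\mid p_1\cdot c\Vdash\phi\text{ and }p_2\cdot c\Vdash\psi\}.
\end{align*}
Let $\phi\otimes\psi:=\{\pr ab\mid a\in\phi,\ b\in\psi\}$. The next lemma is the
only step of the correspondence that uses the laws of the modality. It concerns
one core and mentions no simulation.

\begin{lemma}[{Connectives of a core \pf{core}}]\label{lem:core}
$\ef(\core)$ is an evidenced frame, in which $\id$ is evidence for every
inclusion, $\top\ent\{c\}$ for each $c\in S$, and
\[
 \textstyle\phi\wedge\psi\approx\phi\otimes\psi\un{\phi,\psi},\qquad\qquad
 \coprod V\approx\bigcup V\un V.
\]
\end{lemma}

With literal pairs standing in for $\wedge$, condition \ax{Imp} for a direct
image unfolds to \ax{App}. Monotonicity comes from the fact that a piece of
evidence is itself an element of the implication it witnesses.

\begin{proposition}[{Soundness and completeness \pf{dict}}]\label{prop:dict}
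Let $\gamma\rightarrowtail\A_1\times\A_2$ be any relation.
\begin{enumerate}
\item $\gamma$ satisfies \ax{App} iff $\gamma^*$ satisfies \ax{Imp}.
\item In that case, $\gamma$ satisfies \ax{Tot} iff $\gamma^*$ satisfies \ax{Top}
and \ax{Mon}.
\end{enumerate}
Thus $\gamma$ is a simulation iff $\gamma^*$ is a lax simulation.
\end{proposition}

It remains to recognize the direct images among lax simulations. Every
proposition is the union of its singletons, so up to equivalence they are the
regular ones. For $F:\Omega^{\A_1}\to\Omega^{\A_2}$, let $\gamma_F(c,d)$ mean
$d\in F\{c\}$.

\begin{theorem}[{Cores and frames \pf{first}}]\label{thm:first}
Over every topos, $\gamma\mapsto\gamma^*$ makes $\ef(-)$ a strict $2$-functor
$\MCcat\to\efreg$, and this $2$-functor is $2$-fully-faithful. Its inverse on
hom-preorders is $F\mapsto\gamma_F$, with $\gamma_{\gamma^*}=\gamma$ and
$(\gamma_F)^*\simeq F$.
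\end{theorem}

\subsection{From Evidenced Frames to Triposes}

The fibre of $\UFam(\ef)$ over $\Gamma$ is the set of morphisms $\Gamma\to\Phi$,
with $\phi\le\psi$ iff $\phi(x)\ent\psi(x)\un{x:\Gamma}$. Substitution is
precomposition and the connectives are pointwise. By Lemma~\ref{lem:rules},
substitution along $s:\Gamma\to\Gamma'$ has the adjoints
\[
 \textstyle(\exists_s\phi)(y):=\coprod_{s(x)=y}\phi(x),\qquad
 (\forall_s\phi)(y):=\prod_{s(x)=y}\phi(x).
\]
They commute with pullback, which does not change the fibres of $s$. The identity
of $\Phi$ is a generic predicate, and $\bot$ and $\vee$ have their usual
second-order definitions. Substitution along an epimorphism reflects the order,
since epimorphisms are internally surjective. So $\UFam(\ef)$ is a tripos, as
in~\cite{EF}.

A \emph{transformation} $\tau$ of triposes is a family of monotone maps
$\tau_\Gamma$ between the fibres that commutes with substitution up to $\simeq$.
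It is \emph{cartesian} if it preserves finite meets up to $\simeq$, and
\emph{regular} if moreover $\tau(\exists_s\phi)\le\exists_s\tau(\phi)$ for all
$s,\phi$. Ordered pointwise, these are the morphisms of $\tripcart$ and
$\tripreg$.

Of the four axioms of a regular simulation, only \ax{Mon} has a parameter. Its
counterpart must therefore refer to entailment with a parameter.

\begin{definition}[Stable transformation]
For $p:\Gamma\to I$ and $\phi,\psi:\Gamma\to\Phi$, write $\phi\le_p\psi$ if
\[
 \forall i:I.\quad\phi(x)\ent\psi(x)\un{x\text{ with }p(x)=i}.
\]
A transformation $\UFam(\ef_1)\to\UFam(\ef_2)$ is \emph{stable} if each
$\tau_\Gamma$ preserves $\le_p$ for every $p$ with domain $\Gamma$.
\end{definition}

This is the order that $\UFam$ produces after the frame is pulled back to the
slice $\E/I$. It is a preorder containing $\le$, and equals $\le$ when $I=1$.
Hence stability, like being cartesian or regular, is invariant under $\simeq$.

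For any morphism $F:\Phi_1\to\Phi_2$, let $\UFam(F)$ be postcomposition with $F$.
For a transformation $\tau$, let $F_\tau:\Phi_1\to\Phi_2$ be its value at the
generic predicate. Each axiom on $F$ is the generic instance of a preservation
property of $\UFam(F)$, and every other instance arises from it by substitution.

\begin{proposition}[{Generic instances \pf{generic}}]\label{prop:generic}
Let $F,G:\Phi_1\to\Phi_2$ be any morphisms and $\tau$ any transformation.
\begin{enumerate}
\item $F_{\UFam(F)}=F$ and $\UFam(F_\tau)\simeq\tau$. Moreover $F\le G$ iff
$\UFam(F)\le\UFam(G)$.
\item $\UFam(F)$ preserves every $\le_p$ iff $F$ satisfies \ax{Mon}.
\item If $\UFam(F)$ preserves $\le$, then it is cartesian iff $F$ satisfies
\ax{Top} and \ax{Imp}.
\item $F\circ\exists_s\phi\le\exists_s(F\circ\phi)$ for all $s,\phi$ iff $F$
satisfies \ax{Reg}.
\end{enumerate}
\end{proposition}

\begin{theorem}[{Frames and triposes \pf{second}}]\label{thm:second}
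Over every topos, $\UFam$ is a strict $2$-functor $\eflax\to\tripcart$ and
$\efreg\to\tripreg$.
\begin{enumerate}
\item The maps $F\mapsto\UFam(F)$ and $\tau\mapsto F_\tau$ are inverse
equivalences between the preorders of lax simulations $\ef_1\to\ef_2$ and of
stable cartesian transformations $\UFam(\ef_1)\to\UFam(\ef_2)$. They restrict to
the regular morphisms on both sides.
\item If the global elements $1\to E_1$ are jointly epimorphic, every
transformation $\UFam(\ef_1)\to\UFam(\ef_2)$ is stable. In particular, over
$\Set$ both $2$-functors are $2$-fully-faithful.
\end{enumerate}
\end{theorem}

The hypothesis in (2) also covers constant objects of evidence in any
Grothendieck topos, such as those of the presheaf examples
in~\cite[\S6.2]{CCGM}.

Theorems~\ref{thm:first} and~\ref{thm:second} together are the transport
correspondence: for two cores over any topos, simulations, regular simulations of
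the frames and stable regular transformations of the triposes form equivalent
preorders. The equivalences respect composition, so they also match up
adjunctions between lax simulations with adjunctions between stable cartesian
transformations.

\section{The Limits of the Correspondence}\label{sec:limits}

\subsection{No-Go Theorem}

In passing from a transformation to a simulation, the proof in~\cite{CCGM} fixes
$e\in E_1$ and uses $\{(\phi,\psi)\mid\phi\xle e\psi\}$ as a context. That is
legitimate for a global element $e$, and it is our proof of
Theorem~\ref{thm:second}(2). But \ax{Mon} quantifies over $e$ internally, and no
other argument can close this gap.

\begin{theorem}[{\pf{nogo}}]\label{thm:nogo}
In the Sierpi\'nski topos there are monadic cores $\core_1,\core_2$ with the same
tripos, such that the identity transformation
$\UFam(\ef(\core_1))\to\UFam(\ef(\core_2))$ is not equivalent to $\UFam(F)$ for
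any lax simulation $F$. Consequently $\UFam$ is $2$-fully-faithful neither on
$\eflax$ nor on $\efreg$, and neither is its composite with $\ef(-)$.
\end{theorem}

The two cores use the identity monad and differ only in their separators. The
first admits extra evidence at the later of the two stages, where the order of
the tripos does not detect it.

\subsection{Unrestricted Transformations}

One can instead keep all transformations and admit more simulations. Define
\emph{weak} simulations by replacing \ax{Mon} and \ax{Tot} with their
parameter-free versions:
\begin{itemize}
\item[\ax{Mon$_0$}] $\UFam(F)$ preserves $\le$ in every fibre.
\item[\ax{Tot$_0$}] For each subobject $U\rightarrowtail\A_1$, if
$\exists c\in S_1.\ c\in U$ is valid, then so is $\top\ent\gamma^*U$.
\end{itemize}

\begin{proposition}[{\pf{weak}}]\label{prop:weak}
With weak simulations as the morphisms of $\MCcat$, $\eflax$ and $\efreg$, the
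strict $2$-functors $\MCcat\to\efreg$, $\eflax\to\tripcart$ and
$\efreg\to\tripreg$ are $2$-fully-faithful over every topos.
\end{proposition}

\section{Related Work}\label{sec:related}

\paragraph{The transport correspondence.}
The statement, the notions of simulation and the four maps between hom-preorders
are due to Castro et al.~\cite{CCGM}, who build on monadic cores~\cite{MCA},
evidenced frames~\cite{EF} and Longley's applicative morphisms~\cite{Longley}.
Their proof also computes $\coprod$ as a union, tests \ax{Imp} on a singleton to
obtain completeness, and uses generic predicates for the second step. Our
simplification is that the singleton test is reversible once $\wedge$ is replaced
by $\otimes$. It then yields soundness as well, and the separate constructions of
evidence for soundness become unnecessary. The main saving is thus in the first
step. In the second, we run the generic instances in both directions and isolate
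the one with a parameter.

\paragraph{Morphisms of realizability models.}
Tarantino~\cite{Tarantino} proves the analogue of the second step for arrow
algebras over $\Set$. He remarks that a map preserving the evidential order, the
separator and (laxly) implication also preserves uniform entailment, and
Proposition~\ref{prop:dict}(2) is an internal form of that remark. Representing a
transformation by its value at a generic predicate is a Yoneda argument, found
for instance in Frey's work on uniform preorders~\cite{Frey}. The idea that
singletons generate a realizability tripos under $\exists$ is central there and
in Hofstra's work~\cite{Hofstra}.

\paragraph{Realizability over other bases.}
Stekelenburg~\cite{Stekelenburg} equips internal partial combinatory algebras
with external filters of subobjects, and Zoethout~\cite{Zoethout} studies their
slices. Condition \ax{Tot$_0$} adapts their requirement that an applicative
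morphism preserve the filter. We have not found Theorem~\ref{thm:nogo}, or the
description of the image of $\UFam$ by stability, in earlier work.

\section{Conclusion}\label{sec:conc}

The transport correspondence needs the laws of an effect only to know that each
core generates a logic in which conjunctions are pairs and existentials are
unions. What remains is a comparison of uniform entailments. Writing down the
variables of uniformity shortens that comparison, and it shows where the base
topos matters: in the one axiom whose evidence depends on a parameter. We have
not revisited the results of~\cite{CCGM} on computational density and nuclei,
where the same bookkeeping may be useful.

\appendix
\section{Appendix}

The first two proofs establish basic facts about a single frame and a single
core. The next four prove the correspondence.

\subsection{Proofs from Section~\ref{sec:frames}}

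\begin{proof}[Proof of Lemma~\ref{lem:rules}]\pfhere{rules}
The first three items in the definition of a frame give the preorder, the top
and the meets. The last two give
\[
 \chi\ent\phi\supset V\un x\qquad\text{iff}\qquad
 \chi\wedge\phi\ent\psi\un{x,\ \psi\in V}.
\]
Taking $V$ to be a singleton gives transposition, and taking $\phi=\top$
gives (2).

For (3), note that $N_\theta\ent\phi\supset\theta\un{x,\ \phi\in V,\ \theta}$ by
(2). Transposing twice gives $\phi\ent N_\theta\supset\theta$, and so
$\phi\ent\coprod V\un{x,\ \phi\in V}$ by (2). This proves ``only if''.
Conversely, $\phi\ent\chi\un{x,\ \phi\in V}$ gives $\top\ent N_\chi\un x$, whence
$\coprod V\ent(N_\chi\supset\chi)\ent\chi\un x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]\pfhere{core}
By \ax{Ret}, $\id$ is evidence for every inclusion, $\Lambda x.\,\ret c$ is
evidence for $\top\ent\{c\}$, and $\phi\otimes\psi\subseteq\phi\wedge\psi$. Take
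$e_{\mathtt{id}}=e_\top=\id$, $e_{\mathtt{fst}}=p_1$, $e_{\mathtt{snd}}=p_2$ and
\begin{align*}
 \mathsf{tr}(e,e')&:=\Lambda x.\,\Let{y}{e\cdot x}e'\cdot y,\\
 \mathsf{pr}(e,e')&:=\Lambda x.\,\Let{y}{e\cdot x}\Let{z}{e'\cdot x}\ret\pr yz,\\
 \lambda e&:=\Lambda xy.\,e\cdot\pr xy,\\
 e_{\mathtt{eval}}&:=\Lambda z.\,\Let{f}{p_1\cdot z}\Let{x}{p_2\cdot z}f\cdot x.
\end{align*}
These codes lie in $S$ when $e,e'$ do. The axioms for $p_1,p_2$ are the
definition of $\wedge$. Those for $\mathsf{tr}$, $\mathsf{pr}$ and
$e_{\mathtt{eval}}$ follow by one use of \ax{Seq} for each $\mathbf{let}$, and
\ax{Ret} for the $\mathbf{return}$. On $x\in\chi$, the code $\lambda e$ returns a
code $g$ with $g\cdot y=e\cdot\pr xy$. Under the premise of its axiom we have
$g\in\phi\supset V$, because $\chi\otimes\phi\subseteq\chi\wedge\phi$. So
$\ef(\core)$ is a frame.

The verification for $\mathsf{pr}$ lands in $\phi\otimes\psi$, so
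$\mathsf{pr}(p_1,p_2)$ is evidence for $\phi\wedge\psi\ent\phi\otimes\psi$.
Finally, $\bigcup V\xle e\chi$ holds iff $\phi\xle e\chi$ for all $\phi\in V$.
Thus $\bigcup$ obeys the same rule as $\coprod$ in Lemma~\ref{lem:rules}(3), and
the two are equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dict}]\pfhere{dict}
(1) By transposition and Lemma~\ref{lem:core}, \ax{Imp} for $\gamma^*$ is
equivalent to
\[
 \gamma^*(\phi\supset\psi)\otimes\gamma^*\phi\ent\gamma^*\psi\un{\phi,\psi}.
\]
A code $r\in S_2$ is evidence for this iff $r\cdot\pr d{d'}\Vdash\gamma^*\psi$
whenever $\gamma(c,d)$, $\gamma(c',d')$, and some $\phi$ has $c'\in\phi$ and
$c\in\phi\supset\psi$. If there is such a $\phi$, then $c\cdot c'\Vdash\psi$. If
$c\cdot c'\Vdash\psi$, then $\{c'\}$ is such a $\phi$. So the condition on $r$ is
exactly \ax{App}.

(2) Condition \ax{Tot} says that $\{\id\}\ent\gamma^*\{c\}$, equivalently
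$\top\ent\gamma^*\{c\}$, for each $c\in S_1$. Given \ax{Top} and \ax{Mon}, apply
$\gamma^*$ to $\top\ent\{c\}$ to get $\top\ent\gamma^*\top\ent\gamma^*\{c\}$.
Conversely, \ax{Tot} gives $\top\ent\gamma^*\{\id\}\subseteq\gamma^*\top$, which
is \ax{Top}. For each $e\in S_1$, together with \ax{Imp}, it gives
\[
 \top\ent\gamma^*\{e\}\subseteq\gamma^*(\phi\supset\psi)
 \ent\gamma^*\phi\supset\gamma^*\psi
 \un{\phi,\psi\text{ with }\phi\xle e\psi},
\]
which transposes to \ax{Mon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]\pfhere{first}
If $\gamma$ is a simulation, then $\gamma^*$ is lax by
Proposition~\ref{prop:dict}. It is regular because it preserves unions and
$\coprod\approx\bigcup$. Clearly $\gamma_{\gamma^*}=\gamma$. If $F$ is regular,
then
\[
 \textstyle F\phi=F\bigcup_{c\in\phi}\{c\}
 \approx\bigcup_{c\in\phi}F\{c\}=(\gamma_F)^*\phi\un\phi.
\]
So $(\gamma_F)^*\simeq F$. In particular $(\gamma_F)^*$ is lax, and $\gamma_F$ is
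a simulation by Proposition~\ref{prop:dict}.

The inequality $\gamma\le\delta$ says $\gamma^*\{c\}\ent\delta^*\{c\}\un c$. This
is an instance of $\gamma^*\le\delta^*$. It also implies $\gamma^*\le\delta^*$,
since it gives $\gamma^*\{c\}\ent\delta^*\phi\un{\phi,\ c\in\phi}$ and we may take
the union over $c$. Finally, direct image preserves identities and composites
strictly. So by Proposition~\ref{prop:dict} simulations contain the identities
and compose, composition is monotone because it is so in $\efreg$, and $\ef(-)$
is a strict $2$-functor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]\pfhere{generic}
(1) The first equation is immediate. Every predicate $\phi$ is the generic one
substituted along $\phi$, so $\tau(\phi)\simeq F_\tau\circ\phi$. Likewise,
$F\le G$ is the inequality $\UFam(F)\le\UFam(G)$ at the generic predicate, and it
implies the others by substitution.

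(2) Under \ax{Mon} we may apply $F$ to the entailment defining $\le_p$.
Conversely, let $\Gamma:=\{(\phi,e,\psi)\mid\phi\xle e\psi\}$ and let
$p:\Gamma\to E_1$ be the middle projection. The outer projections satisfy
$\pi_1\le_p\pi_3$, and $F\circ\pi_1\le_pF\circ\pi_3$ is \ax{Mon}.

(3) Preservation of $\top$ is \ax{Top}. By substitution, binary meets are
preserved in every fibre iff $F\phi\wedge F\psi\approx F(\phi\wedge\psi)
\un{\phi,\psi}$, and the right-to-left entailment always holds by monotonicity.
Work uniformly in $\phi,\psi$. If meets are preserved, then
\[
 F(\phi\supset\psi)\wedge F\phi\ent F((\phi\supset\psi)\wedge\phi)\ent F\psi,
\]
which transposes to \ax{Imp}. If \ax{Imp} holds, then
\[
 F\phi\ent F(\psi\supset(\phi\wedge\psi))\ent F\psi\supset F(\phi\wedge\psi),
\]
which transposes to $F\phi\wedge F\psi\ent F(\phi\wedge\psi)$.

(4) The inequality for $s,\phi$ is \ax{Reg} with $\{\phi(x)\mid s(x)=y\}$
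substituted for $V$. It is \ax{Reg} itself when $\phi$ and $s$ are the two
projections from $\{(\theta,V)\mid\theta\in V\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]\pfhere{second}
Postcomposition preserves identities and composites strictly. By parts (2)--(4)
of Proposition~\ref{prop:generic}, $F$ is a lax (regular) simulation iff
$\UFam(F)$ is a stable cartesian (regular) transformation. These properties are
invariant under $\simeq$, so part (1) of that proposition gives both the
$2$-functors and assertion (1).

For (2), put $F:=F_\tau$, so that $\UFam(F)\simeq\tau$ preserves $\le$. Let
$D\rightarrowtail E_1$ consist of the $e$ for which the entailment in \ax{Mon}
holds. For a global element $e$, the two projections from
$\{(\phi,\psi)\mid\phi\xle e\psi\}$ satisfy $\pi_1\le\pi_2$. Hence
$F\circ\pi_1\le F\circ\pi_2$, which says that $e$ factors through $D$. The
characteristic map of $D$ is thus true on a jointly epimorphic family, and
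$D=E_1$. So \ax{Mon} holds and $\tau$ is stable.
\end{proof}

\subsection{Proofs from Section~\ref{sec:limits}}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]\pfhere{nogo}
The objects of the Sierpi\'nski topos are functions $X_0\to X_1$, and its logic
is Kripke semantics on the stages $0\le1$. A sentence $\exists e:X.\,\theta(e)$
is valid iff $\theta(e)$ is forced at stage $0$ for some $e\in X_0$. At stage $1$
the logic is that of $\Set$.

Let $L$ be the set of $\lambda$-terms, open or closed, modulo
$\beta$-conversion, and let $C\subseteq L$ consist of the classes of closed
terms. Take the identity monad, with $m\Vdash\phi$ iff $m\in\phi$, and put
\[
 \A:=(L\xrightarrow{=}L),\qquad S_1:=(C\hookrightarrow L),\qquad
 S_2:=(C\xrightarrow{=}C).
\]
Application is that of $\lambda$-terms, and
$t^k(\vec a):=(\lambda x_1\dots x_n.\,t)\,\vec a$. Both $C$ and $L$ are closed
under application and contain the closed terms, and $m\Vdash\emptyset$ never
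holds. So $S_1$ and $S_2$ are separators and define cores $\core_1,\core_2$.

The two frames have the same propositions and connectives. In either tripos,
$\phi\le\psi$ holds iff, for some $e\in C$, stage $0$ forces
$\forall x.\ e\in(\phi(x)\supset\psi(x))$. Hence the triposes are equal, and the
identity $\tau$ between them is a regular transformation. The map $F_\tau$ is the
identity of $\Omega^\A$.

This map violates \ax{Mon} at stage $1$. Let $v$ be a variable of the
$\lambda$-calculus, and $x$ a different one. At that stage $\lambda x.\,v$ lies in
$S_1$ and is evidence for $\top\ent\{v\}$. Evidence in $S_2$ for the same
entailment would be a closed term $e$ with $e\,(\lambda x.\,x)=_\beta v$. By the
Church--Rosser theorem this closed term would reduce to $v$, which is impossible
because reduction creates no free variables. By
Proposition~\ref{prop:generic}, $\tau$ is not stable, so it is not equivalent to
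$\UFam(F)$ for a lax simulation $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]\pfhere{weak}
The claims about $\UFam$ are parts (1), (3) and (4) of
Proposition~\ref{prop:generic}. The remarks following the definition of lax
simulations, and the proof of Theorem~\ref{thm:first}, apply a simulation only to
entailments without parameters, for which \ax{Mon$_0$} suffices. So only
Proposition~\ref{prop:dict}(2) has to be adapted. Assume \ax{Imp} for $\gamma^*$.

If $U$ meets $S_1$, then $\top\ent U$. Hence \ax{Top} and \ax{Mon$_0$} give
$\top\ent\gamma^*\top\ent\gamma^*U$, which is \ax{Tot$_0$}. Conversely, assume
\ax{Tot$_0$}. Taking $U=\A_1$ gives \ax{Top}. If $\phi\le\psi$ over $\Gamma$,
then $U:=\bigcap_{x:\Gamma}(\phi(x)\supset\psi(x))$ meets $S_1$, so
\[
 \top\ent\gamma^*U\subseteq\gamma^*(\phi(x)\supset\psi(x))
 \ent\gamma^*\phi(x)\supset\gamma^*\psi(x)\un{x:\Gamma}.
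\]
This transposes to $\gamma^*\circ\phi\le\gamma^*\circ\psi$, proving
\ax{Mon$_0$}.
\end{proof}

\end{document}
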